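\documentclass[11pt]{article}
\usepackage{indentfirst}
\usepackage{float}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proofbody}{\par\noindent\ignorespaces}{\qed\par\medskip}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\bd}{\boldsymbol d}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\Cadd}{\mathcal C_{\mathrm{add}}}
\newcommand{\Clin}{\mathcal C_{\mathrm{lin}}}
\newcommand{\Rcut}{\mathcal R_{\mathrm{cut}}}
\newcommand{\Rall}{\mathcal R_{\mathrm{all}}}

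\title{Counting Walks Between Bins:\\ A Short Proof of the Four-Line Capacity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Three users hold $\ba$, $\bb$ and $\ba+\bb$ over a finite field of characteristic $p$, and each sends one message so that a server can compute $\ba+\lambda\bb$ without error. Sun proved that the least total rate is $3/2$ when $\lambda$ is outside the prime subfield, $2$ when $\lambda$ is harmonic, and between $3p/(2p-1)$ and $2$ otherwise, and he determined the rates of linear and additive codes. His proof has three separate converses, the hardest of which rests on the Pl\"unnecke--Ruzsa inequality. We give a short, self-contained proof of the whole theorem that needs no result from additive combinatorics. After rescaling, the users hold $\bz$, $\bz+\by$ and $\bz+t\by$, and the server wants $\by$. The harmonic, linear and additive converses then become a single argument of a few lines. The remaining converse follows by counting walks that take the step $\by$ exactly $t$ times, using one application of convexity and one injection. The count gives the slightly better bound $3(p-1)/(2p-3)$.
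\end{abstract}

\emergencystretch=3em

\section{Introduction}\label{sec:intro}

The communication needed to compute a linear function of distributed data can often be read off from dimensions of subspaces. Sun~\cite{Sun} showed that this fails in a very small case, the \emph{four-line instance}. Its users observe $\ba$, $\bb$ and $\ba+\bb$ over $\Fq$, $q=p^n$, and its demand is $\ba+\lambda\bb$. The parameter $\lambda\in\Fq\setminus\{0,1\}$ is the \emph{cross-ratio}, and it is \emph{harmonic} when $\lambda=-1$, $\lambda=2$ or $2\lambda=1$. No dimension depends on $\lambda$, yet the capacity does. It equals the cut-set bound $3/2$ for $\lambda\notin\Fp$, it equals $2$ for harmonic $\lambda$, and it is at least $3p/(2p-1)$ for the rest of $\Fp$~\cite[Theorem~2]{Sun}. This paper gives a simpler proof of that theorem, including all its statements about rate regions.

\subsection{Main result and techniques}

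We multiply each observation by a constant, so that the users hold
\begin{equation*}
\bz,\qquad \bz+\by,\qquad \bz+t\by
\end{equation*}
for a scalar $t$, and the server wants the slope $\by$. A \emph{bin} of a user is the set of all its observations that produce a given message. Changing the slope by $\bd\neq\boldsymbol 0$ moves the observations by $\boldsymbol 0$, $\bd$ and $t\bd$, and the server must notice. Hence $\bd$ cannot be a difference within a bin of user~2 while $t\bd$ is a difference within a bin of user~3. Every converse beyond the cut-set bound will come from this fact. The proof has three parts.

\begin{enumerate}
\item \emph{Achievability.} All three users apply the same additive map. For $t\notin\Fp$, the server finds $\by$ by solving two linear equations (Theorem~\ref{thm:code}).
\item \emph{Harmonic, linear and additive converses.} The differences within a bin are closed under negation, and for a linear encoder they are closed under all scalars. Whenever they are closed under multiplication by $t$, the fact above shows that the server learns the whole input (Theorem~\ref{thm:reveal}).
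\item \emph{The prime subfield converse.} For $t\in\Fp$, the vector $t\by$ is a sum of $t$ copies of $\by$. We count walks that take the step $\by$ from a bin of user~1 to a bin of user~2 a total of $t$ times and then jump to a bin of user~3. Convexity shows that there are many such walks, and the fact above shows that there are few (Theorem~\ref{thm:walk}).
\end{enumerate}

The main simplification is the third part, which removes the one outside theorem on which the proof in~\cite{Sun} depends. Table~\ref{tab:compare} compares the two proofs.

\begin{table}[H]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{3.4cm}p{6.2cm}p{4.9cm}}
\toprule
& Proof in~\cite{Sun} & This paper\\
\midrule
$\lambda\notin\Fp$ & three null spaces and a separation condition & one map and an explicit decoder\\
$\lambda$ harmonic & exchange of observations & differences closed under $t$\\
linear and additive codes & reduction to one matrix, then a rank inequality from its eigenspaces & the same argument as for harmonic $\lambda$\\
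$\lambda\in\Fp$, not harmonic & Pl\"unnecke--Ruzsa inequality, used under three relabelings and combined with the cut-set bounds & one count of walks, under one numbering of the users\\
\bottomrule
\end{tabular}
\caption{The ingredients of the two proofs.}\label{tab:compare}
\end{table}

\subsection{Connection to earlier work}

The model and the theorem are from~\cite{Sun}, which contains the only other proof we know. We keep several of its ideas. Our code is Sun's Frobenius code in other coordinates. The choice of largest bins is his, and the two parts of Lemma~\ref{lem:bins} restate his ``demand image'' and ``distinct sums'' steps. For harmonic $\lambda$, Theorem~\ref{thm:reveal} is a rearrangement of his exchange argument. What we add is the count of walks and the observation that the harmonic argument also settles linear and additive codes. The sequel~\cite{Sun_generic} concerns a different regime, generic coefficients over growing fields with vanishing error.

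As explained in~\cite{Sun}, the instance is also the repair problem~\cite{Dimakis} for a $[4,2]$ Reed--Solomon code. In that language our rescaling moves the failed node to infinity. Con and Tamo~\cite{Con_Tamo} use the same scaling to construct nonlinear repair schemes over prime fields. For codes of dimension at least three, Li~\cite{Li} shows that bins are cosets of additive subgroups when the cut-set bound is met exactly. Here we need a gap that is uniform in the block length.

The count of walks draws on two ideas from additive combinatorics. Katz and Tao~\cite{Katz_Tao} bound a number of configurations from below by convexity and from above by an injection. Tao~\cite{Tao} telescopes differences that have many representations, as a substitute for the Pl\"unnecke--Ruzsa inequality~\cite{Ruzsa,Petridis} in noncommutative groups. Our estimate is also related to Bukh's bounds for sums of dilates~\cite{Bukh}, whose proof uses that inequality. No result of these papers is used below.

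\section{Problem Statement}\label{sec:model}

We recall the definitions of~\cite{Sun} and then change coordinates.

\subsection{Codes and capacity regions}\label{sec:regions}

Fix $q=p^n$ and $\lambda\in\Fq\setminus\{0,1\}$. At block length $L$, an \emph{input} is a pair $(\ba,\bb)\in\Fq^L\times\Fq^L$, and the three \emph{observations} are $\ba$, $\bb$ and $\ba+\bb$. User $k$ applies an encoder $\phi_k$ to its observation and sends the result $X_k$, which lies in an alphabet of size $M_k$. Its \emph{rate} is $R_k=(\log_qM_k)/L$. The code has \emph{zero error} if a decoder maps $(X_1,X_2,X_3)$ to $\ba+\lambda\bb$ for every input. All codes below have zero error.

The \emph{capacity region} $\cC$ is the closure of the set of tuples that are coordinatewise at least the rates of some code, and the \emph{capacity} is the least value of $R_1+R_2+R_3$ on $\cC$. Requiring the encoders and the decoder to be $\Fq$-linear defines $\Clin$. Requiring them to be $\Fp$-linear, or \emph{additive}, defines $\Cadd$. All three regions are convex by time sharing. The \emph{cut-set region} and the \emph{decode-all region} are
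\begin{align*}
\Rcut&=\{(R_1,R_2,R_3)\in\mathbb R_+^3:\ R_i+R_j\geq1\text{ for all }i\neq j\},\\
\Rall&=\{(R_1,R_2,R_3)\in\Rcut:\ R_1+R_2+R_3\geq2\}.
\end{align*}
Each is the convex hull of its vertices plus $\mathbb R_+^3$. The vertices of $\Rall$ are $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$, and $\Rcut$ has the further vertex $(1/2,1/2,1/2)$. For every $\lambda$,
\begin{equation}\label{eq:chain}
\Rall\subseteq\Clin\subseteq\Cadd\subseteq\cC\subseteq\Rcut .
\end{equation}
The first inclusion holds because the demand is a linear function of any two observations. For the last, fix the observation of one user. The demand still takes $q^L$ values, so the other two users need $M_iM_j\geq q^L$.

\subsection{The slope form}\label{sec:slope}

Multiplying an observation or the demand by a nonzero constant affects neither the rates of a code nor its linearity. We may therefore let the users observe
\begin{equation*}
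\bx_1=-\frac{\ba}{\lambda},\qquad \bx_2=\bb,\qquad \bx_3=\frac{\ba+\bb}{1-\lambda}.
\end{equation*}
The differences $\bx_2-\bx_1$, $\bx_3-\bx_2$ and $\bx_3-\bx_1$ equal $\ba+\lambda\bb$ divided by $\lambda$, $1-\lambda$ and $\lambda(1-\lambda)$, so the difference of any two observations can serve as the demand. The nonzero \emph{weights} $(c_1,c_2,c_3)=(\lambda,-1,1-\lambda)$ satisfy
\begin{equation}\label{eq:weights}
c_1\bx_1+c_2\bx_2+c_3\bx_3=\boldsymbol 0,\qquad c_1+c_2+c_3=0 .
\end{equation}
Now renumber the users in any order, each keeping its observation and its weight. Put $\bz=\bx_1$, $\by=\bx_2-\bx_1$ and $t=-c_2/c_3$, so that $1-t=-c_1/c_3$ and $t\notin\{0,1\}$. Then~\eqref{eq:weights} gives the \emph{slope form}
\begin{equation}\label{eq:slope}
\bx_1=\bz,\qquad \bx_2=\bz+\by,\qquad \bx_3=\bz+t\by,\qquad\text{with demand }\by .
\end{equation}
Any values prescribed for two of the observations come from exactly one input, and from now on we write inputs as pairs $(\bz,\by)\in\Fq^L\times\Fq^L$.

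\begin{lemma}[Numbering the users]\label{lem:number}
\leavevmode
\begin{enumerate}
\item If $\lambda\notin\Fp$, the original numbering has $t\notin\Fp$. If $\lambda\in\Fp$, every numbering has $t\in\Fp$.
\item If $\lambda$ is harmonic, some numbering has $t=-1$.
\item If $\lambda\in\Fp$ is not harmonic, then whichever user is numbered $3$, the other two can be numbered so that $t\in\{2,\ldots,(p-1)/2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The original numbering has $t=1/(1-\lambda)$, and for $\lambda\in\Fp$ all weights lie in $\Fp$. This proves part~1. Next, $\lambda$ is harmonic exactly when two of $\lambda$, $-1$ and $1-\lambda$ coincide, and then we can arrange $c_2=c_3$. In part~3 the weights are distinct, so the two orders of users~1 and~2 give distinct values $t$ and $1-t$. Their representatives in $\{2,\ldots,p-1\}$ add up to $p+1$. As $p$ is odd, the smaller is at most $(p-1)/2$.
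\end{proof}

\section{Main results}\label{sec:results}

We state the main theorem and the three results from which it follows. All proofs are in Section~\ref{sec:proofs}.

\subsection{The main theorem}

The following is~\cite[Theorem~2]{Sun}, with a slightly larger lower bound in the third case.

\begin{theorem}[Four-line capacity]\label{thm:main}
For every $q=p^n$ and $\lambda\in\Fq\setminus\{0,1\}$ we have $\Clin=\Rall$, and the following hold.
\begin{enumerate}
\item For $\lambda\notin\Fp$, both $\cC$ and $\Cadd$ equal $\Rcut$, so the capacity is $3/2$.
\item For harmonic $\lambda$, the three messages of any zero-error code determine $(\ba,\bb)$. Both $\cC$ and $\Cadd$ equal $\Rall$, so the capacity is $2$.
\item For all other $\lambda\in\Fp$, we have $\Cadd=\Rall\subseteq\cC\subsetneq\Rcut$. The capacity is at most $2$ and at least
\begin{equation*}
\frac{3(p-1)}{2p-3}\ >\ \frac{3p}{2p-1}\ >\ \frac32 .
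\end{equation*}
\end{enumerate}
\end{theorem}

The next three theorems refer to the slope form~\eqref{eq:slope}.

\subsection{A code at the cut-set bound}

If all users apply one additive map $\phi$, the server can cancel $\phi(\bz)$ and obtain $\phi(\by)$ and $\phi(t\by)$. For $t\in\Fp$ the second is a multiple of the first. For $t\notin\Fp$ they can carry complementary halves of $\by$.

\begin{theorem}[Achievability]\label{thm:code}
If $t\notin\Fp$, there is an additive code with $L=2$ and rates $(1/2,1/2,1/2)$.
\end{theorem}

\subsection{Codes that reveal the input}

One statement covers harmonic cross-ratios, $\Fq$-linear codes, and additive codes with $\lambda\in\Fp$.

\begin{theorem}[Revealing the input]\label{thm:reveal}
Suppose that $t=-1$, or that $\phi_3$ is linear over a subfield of $\Fq$ containing $t$. Then $(X_1,X_2,X_3)$ determines the input, and $R_1+R_2+R_3\geq2$.
\end{theorem}

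\begin{remark}[One linear encoder is enough]
Nothing is assumed about $\phi_1$ and $\phi_2$, and any user can be numbered $3$. So in a code with sum-rate below $2$ no encoder is $\Fq$-linear, and for $\lambda\in\Fp$ no encoder is additive.
\end{remark}

\subsection{Cross-ratios in the prime subfield}

The last result applies to arbitrary encoders and every block length.

\begin{theorem}[Walk bound]\label{thm:walk}
Let $t\in\Fp\setminus\{0,1\}$, regarded as an integer in $\{2,\ldots,p-1\}$. Every code satisfies
\begin{equation}\label{eq:walk}
tR_1+tR_2+(2t-1)R_3\ \geq\ 2t .
\end{equation}
\end{theorem}

The idea can be seen at $t=3$. Take a bin $\cA_k$ of each user $k$, and consider the walks
\begin{equation*}
\underset{\cA_1}{\bu_1}\xrightarrow{\ \by\ }\underset{\cA_2}{\bu_1+\by}\xrightarrow{\ \be_1\ }
\underset{\cA_1}{\bu_2}\xrightarrow{\ \by\ }\underset{\cA_2}{\bu_2+\by}\xrightarrow{\ \be_2\ }
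\underset{\cA_1}{\bu_3}\xrightarrow{\ \by\ }\underset{\cA_2}{\bu_3+\by}\xrightarrow{\ \be_3\ }
\underset{\cA_3}{\bu_4},
\end{equation*}
in which each point lies in the bin written below it. Hold the start $\bu_1$ and the jumps $\be_1,\be_2,\be_3$ fixed, and change the step $\by$ by $\bd\neq\boldsymbol 0$. The second point moves by $\bd$ and the last point by $3\bd$, so by zero error one of them leaves its bin. A walk is therefore determined by its start and its jumps. Near the cut-set bound there are too many walks for this to be possible.

\section{Proofs}\label{sec:proofs}

\subsection{Two properties of bins}

Recall that a bin of user $k$ is a nonempty set $\phi_k^{-1}(m)$. For sets $\cA,\cA'\subseteq\Fq^L$, write $\cA-\cA'=\{\bx-\bx':\bx\in\cA,\ \bx'\in\cA'\}$.

\begin{lemma}[Bins]\label{lem:bins}
Let $\cA_1,\cA_2,\cA_3$ be bins of users $1,2,3$.
\begin{enumerate}
\item[(a)] $|\cA_i-\cA_j|\leq M_k$ whenever $\{i,j,k\}=\{1,2,3\}$.
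\item[(b)] If $\bd\in\cA_2-\cA_2$ and $t\bd\in\cA_3-\cA_3$, then $\bd=\boldsymbol 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every pair $(\bx_i,\bx_j)\in\cA_i\times\cA_j$ comes from an input. On these inputs $X_i$ and $X_j$ are constant, so $\by$ takes at most $M_k$ values. So does $\bx_i-\bx_j$, a fixed multiple of $\by$.

(b) Choose $\bx_2,\bx_2+\bd\in\cA_2$ and $\bx_3,\bx_3+t\bd\in\cA_3$, and let $(\bz,\by)$ be the input at which users~2 and~3 observe $\bx_2$ and $\bx_3$. At the input $(\bz,\by+\bd)$ the observations are $\bz$, $\bx_2+\bd$ and $\bx_3+t\bd$. The two inputs produce the same messages, so $\by+\bd=\by$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:code}}

\begin{proofbody}
The map $w\mapsto w^p$ is an $\Fp$-linear bijection of $\Fq$ whose fixed points form $\Fp$. Let every user apply the additive map $\phi(v,w)=v+w^p$ from $\Fq^2$ to $\Fq$, which has rate $1/2$. With $\by=(y_1,y_2)$,
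\begin{equation*}
X_2-X_1=y_1+y_2^p,\qquad X_3-X_1=t\,y_1+t^p\,y_2^p .
\end{equation*}
These linear equations in $y_1$ and $y_2^p$ have determinant $t^p-t\neq0$. The server solves them and takes the $p$th root of $y_2^p$. Both operations are $\Fp$-linear.
\end{proofbody}

\subsection{Proof of Theorem~\ref{thm:reveal}}

\begin{proofbody}
Two inputs with the same messages have the same demand, so they are $(\bz,\by)$ and $(\bz+\bd,\by)$ for some $\bd$. The two observations of user $k$ differ by $\bd$ and share a bin $\cA_k$, so $\bd\in\cA_k-\cA_k$ for each $k$. The set $\cA_3-\cA_3$ is closed under multiplication by $t$: it is always closed under negation, and for linear $\phi_3$ it is the null space of $\phi_3$. Hence $t\bd\in\cA_3-\cA_3$, and Lemma~\ref{lem:bins}(b) gives $\bd=\boldsymbol 0$. The messages thus determine the input, and $M_1M_2M_3\geq q^{2L}$.
\end{proofbody}

\subsection{Proof of Theorem~\ref{thm:walk}}

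\begin{proofbody}
Let $\cA_k$ be a largest bin of user $k$, so that $|\cA_k|\geq q^L/M_k$. A \emph{walk} is a tuple $(\by;\bu_1,\ldots,\bu_{t+1})$ of vectors in $\Fq^L$ with
\begin{equation*}
\bu_j\in\cA_1\ \text{ and }\ \bu_j+\by\in\cA_2\quad\text{for }1\leq j\leq t,\qquad \bu_{t+1}\in\cA_3 .
\end{equation*}
Let $W$ be the number of walks.

\emph{Lower bound.} Let $r(\by)$ be the number of $\bu\in\cA_1$ with $\bu+\by\in\cA_2$. These numbers add up to $|\cA_1||\cA_2|$, and at most $M_3$ of them are nonzero by Lemma~\ref{lem:bins}(a). By convexity of $r\mapsto r^t$,
\begin{equation}\label{eq:lower}
W=|\cA_3|\sum_{\by}r(\by)^t\ \geq\ |\cA_3|\,\frac{(|\cA_1||\cA_2|)^t}{M_3^{\,t-1}} .
\end{equation}

\emph{Upper bound.} The \emph{record} of a walk consists of $\bu_1$ and the jumps $\be_j=\bu_{j+1}-(\bu_j+\by)$ for $1\leq j\leq t$. Summing the first $j$ jumps gives
\begin{equation}\label{eq:telescope}
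\bu_{j+1}=\bu_1+j\by+\be_1+\cdots+\be_j .
\end{equation}
Suppose that two walks, with steps $\by$ and $\by+\bd$, have the same record. Both $\bu_1+\by$ and $\bu_1+\by+\bd$ lie in $\cA_2$. The two endpoints lie in $\cA_3$, and by~\eqref{eq:telescope} with $j=t$ they differ by $t\bd$. Lemma~\ref{lem:bins}(b) gives $\bd=\boldsymbol 0$, and then~\eqref{eq:telescope} shows that the walks coincide. So $W$ is at most the number of records. The first $t-1$ jumps lie in $\cA_1-\cA_2$ and the last lies in $\cA_3-\cA_2$, so Lemma~\ref{lem:bins}(a) gives
\begin{equation}\label{eq:upper}
W\ \leq\ |\cA_1|\,M_3^{\,t-1}M_1 .
\end{equation}

\emph{Rates.} Comparing~\eqref{eq:lower} with~\eqref{eq:upper},
\begin{equation*}
M_1M_3^{\,2t-2}\ \geq\ |\cA_1|^{t-1}|\cA_2|^{t}|\cA_3|\ \geq\ \frac{q^{2tL}}{M_1^{\,t-1}M_2^{\,t}M_3}.
\end{equation*}
Thus $M_1^{\,t}M_2^{\,t}M_3^{\,2t-1}\geq q^{2tL}$, which is~\eqref{eq:walk}.
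\end{proofbody}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proofbody}
Write $S=R_1+R_2+R_3$. This sum does not depend on the numbering of the users, and a lower bound on $S$ for a class of codes extends to the corresponding capacity region.

\emph{Linear and additive codes.} Theorem~\ref{thm:reveal} gives $S\geq2$ for every $\Fq$-linear code. If $\lambda\in\Fp$, then $t\in\Fp$, and it gives $S\geq2$ for every additive code. By~\eqref{eq:chain}, $\Clin=\Rall$ for all $\lambda$, and $\Cadd=\Rall$ for $\lambda\in\Fp$.

\emph{Case 1.} By Lemma~\ref{lem:number} and Theorem~\ref{thm:code}, $\Cadd$ contains $(1/2,1/2,1/2)$. It contains the other vertices of $\Rcut$ by~\eqref{eq:chain}, so $\Cadd=\cC=\Rcut$.

\emph{Case 2.} By Lemma~\ref{lem:number} we may take $t=-1$. Then Theorem~\ref{thm:reveal} applies to every code, so the messages determine the input and $S\geq2$. By~\eqref{eq:chain}, $\Cadd=\cC=\Rall$.

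\emph{Case 3.} Given a code, let user~3 be one of least rate, so that $R_3\leq S/3$. By Lemma~\ref{lem:number}, number the other two so that $2t\leq p-1$. Theorem~\ref{thm:walk} gives
\begin{equation*}
2t\ \leq\ tS+(t-1)R_3\ \leq\ \frac{4t-1}{3}\,S,\qquad\text{so}\qquad S\ \geq\ \frac{6t}{4t-1}\ \geq\ \frac{3(p-1)}{2p-3},
\end{equation*}
where the last step holds because $6t/(4t-1)$ decreases in $t$. In particular $(1/2,1/2,1/2)\notin\cC$, so $\cC\neq\Rcut$. The inclusions and the upper bound $2$ follow from~\eqref{eq:chain}.
\end{proofbody}

\section{Discussion}\label{sec:discussion}

\emph{Where the prime subfield enters.} The proof of Theorem~\ref{thm:walk} uses $t\in\Fp$ only once. In~\eqref{eq:telescope}, the number of steps of the walk must equal, as an element of $\Fq$, the coefficient in the third observation $\bz+t\by$. For $t\notin\Fp$ no number of steps does so, and this is exactly when the determinant $t^p-t$ in the proof of Theorem~\ref{thm:code} is nonzero.

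\emph{Particular cross-ratios.} The bound $3(p-1)/(2p-3)$ improves the uniform bound of~\cite[Theorem~2]{Sun}. Apart from that theorem, \cite{Sun} gives bounds tailored to $\lambda$, and these can be stronger than ours. For $p=7$ and $\lambda\in\{3,5\}$, the uniform bound of~\cite{Sun} is $21/13$, ours is $18/11$, and the tailored bound of~\cite{Sun} is $12/7$. We do not determine the capacity in the third case.

\emph{Vanishing error.} Lemma~\ref{lem:bins} requires correct decoding at every input. The vanishing-error theorem in the appendix of~\cite{Sun} is a separate result, proved with entropy inequalities, and is not reproved here.

\end{document}
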